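# Optimal approach to the Helstrom bound for binary phase-shift-keying discrimination with finitely many feed-forward stages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose an equal-angle feed-forward receiver (EAFFRE) for binary phase-shift-keyed coherent states. With $N$ displacements and $N$ on-off detectors, its error probability is at most $e^{\pi^2/8N}$ times the Helstrom bound, for every $N$ and every signal energy. The best high-energy ratio allowed by passive linear optics, photon counting and $N$ rounds of feed-forward is shown to be $1+2\pi^2/(27N)+o(1/N)$, and detectors resolving two photons attain it. Weak squeezing overcomes this limit and gives $1+O(1/N^2)$ at all energies. We also address quantum efficiency, dark counts and reduced visibility.

## I. Introduction

Discriminating two coherent states of opposite phase is the basic detection problem of optical communication. Homodyne detection reaches the standard quantum limit (SQL), whereas quantum mechanics allows the smaller Helstrom bound [1]. The Kennedy receiver [2] and its optimized version [3] use one displacement and one detector, and give twice this bound at high energy. The Dolinar receiver [4,5] attains it, but needs continuous feedback.

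Receivers with finitely many stages lie between these extremes. Sych and Leuchs [6] introduced the displacement feed-forward receiver (DFFRE), which approaches the Helstrom bound at fixed energy as the number of stages grows. Notarnicola and Olivares [7] combined it with the homodyne-like stage of the hybrid near-optimum receiver (HYNORE) [8], obtaining the hybrid feed-forward receiver (HFFRE). At high energy the HFFRE still gives about $1.57$ times the Helstrom bound or more, however many copies it uses.

Unequal splitting of the signal is known to help, from numerical optimization with few stages [6,9]. On the analytical side, Takeoka, Sasaki and Lütkenhaus [10] implemented general binary projective measurements in $N$ steps. Their additive error is of order $1/N$ under a nondegeneracy condition and $N^{-1/3}$ in the worst case, with state-dependent constants. Such estimates do not control the ratio to an exponentially small Helstrom bound. To our knowledge, neither a rate uniform in the energy nor a matching lower bound has been established. Squeezing has been considered for receivers without feed-forward [3,11].

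In this paper we give an explicit receiver with a uniform rate. We then determine the optimal high-energy performance of all passive $N$-round receivers to leading order in $1/N$. Finally, we construct a receiver with squeezing that outperforms that whole class for large $N$.

Section II fixes the notation and Sec. III recalls the benchmarks. Section IV presents the EAFFRE, Sec. V the passive limit and Sec. VI the use of squeezing. Imperfections are treated in Sec. VII, and Sec. VIII concludes. The longer derivations are in the appendices.

## II. Basics of coherent-state discrimination

The signals $|\alpha_0\rangle=|-\alpha\rangle$ and $|\alpha_1\rangle=|\alpha\rangle$, $\alpha>0$, are equally likely. The SQL and the Helstrom bound read

$$P_{\rm SQL}=\frac{1-{\rm erf}(\sqrt2\alpha)}{2},\qquad P_{\rm H}(\alpha^2)=G(e^{-4\alpha^2}),\qquad G(w)=\frac{1-\sqrt{1-w}}{2}. \tag{1}$$

A sequential receiver holds a provisional guess, which is wrong with probability $q\le1/2$ and right with probability $p=1-q$. We describe it by the angle $\theta\in[0,\pi/2)$ defined by

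$$q=\frac{1-\sin\theta}{2},\qquad 2\sqrt{pq}=\cos\theta .$$

A stage measures a slice of the signal with energy $s/4$ and moves the angle to $\theta'$. A Helstrom measurement on the slice would give $\cos^2\theta'=e^{-s}\cos^2\theta$. This is the recursion behind the optimality of local adaptive measurements [5,12]. We therefore define the *waste* of a stage as

$$\Lambda=s-2\ln\frac{\cos\theta}{\cos\theta'}\ \ge 0. \tag{2}$$

Suppose that, for some $\kappa>0$, a family of receivers reaches every angle $\vartheta$ from $\theta=0$ with total waste at most $\kappa\vartheta^2$. Let $\vartheta$ be the unique root of

$$4\alpha^2=-2\ln\cos\vartheta+\kappa\vartheta^2. \tag{3}$$

The signal energy then suffices to reach $\vartheta$, and any remainder can be discarded. The error probability $P=G(\cos^2\vartheta)$ obeys

$$P\le e^{\kappa\pi^2/4}\,P_{\rm H}(\alpha^2),\qquad P\le P_{\rm H}\Big(\frac{\alpha^2}{1+\kappa}\Big). \tag{4}$$

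For the first bound, note that $d\ln G/d\ln w=\frac12[1+(1-w)^{-1/2}]$ increases with $w$. Hence $\ln(P/P_{\rm H})\le\frac12\kappa\vartheta^2(1+1/\sin\vartheta)$, which is largest at $\vartheta=\pi/2$. The second bound follows from Eq. (3) and $\vartheta^2\le-2\ln\cos\vartheta$.

## III. Near-optimum receivers

In each stage of the DFFRE [6], the slice is displaced by $+\beta$ if the guess is "0" and by $-\beta$ otherwise. An on-off detector follows, and a click flips the guess. The mean photon number is $A=(\beta-\sqrt s/2)^2$ if the guess is right and $B=(\beta+\sqrt s/2)^2$ if it is wrong. The new error probability is therefore

$$q'=p\,(1-e^{-A})+q\,e^{-B}. \tag{5}$$

With $N$ equal slices, $P/P_{\rm H}\to2$ as $\alpha\to\infty$ [7].

The HFFRE obtains its first guess from a homodyne-like measurement with two photon-number-resolving detectors. These are denoted PNR($M$) when they resolve up to $M$ photons. At high energy the HFFRE approaches the HYNORE for every $N$ [7]. The best HYNORE ratio, reached in the homodyne limit, is $2\times0.786\approx1.57$ [8].

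## IV. Equal-angle feed-forward receiver (EAFFRE)

We keep the architecture and the switching rule of the DFFRE, and change the splitting ratios and the displacement amplitudes. For given $p\ge q>0$ and a parameter $z>0$, set

$$k=\frac qp e^{-z},\quad B=\frac{z}{1-k^2},\quad A=k^2B,\quad s=(\sqrt B-\sqrt A)^2,\quad \beta=\frac{\sqrt A+\sqrt B}{2}. \tag{6}$$

This solves $p\sqrt A e^{-A}=q\sqrt B e^{-B}$, the usual stationarity condition of Eq. (5) in $\beta$ [3,6]. In Appendix A we prove that every $\theta'\in(\theta,\pi/2)$ is reached by exactly one $z$, and that

$$\Lambda\le\tfrac12(\theta'-\theta)^2. \tag{7}$$

The inequality holds for steps of any size, and it suggests making all the steps in angle equal.

The EAFFRE is defined as follows. Solve Eq. (3) with $\kappa=1/(2N)$, and choose stage $j$ through Eq. (6) so that it takes the angle from $(j-1)\vartheta/N$ to $j\vartheta/N$. All settings are fixed in advance, except for the signs of the displacements. By Eq. (7) the total waste is at most $\vartheta^2/(2N)$. Equation (4) then gives, **for every $N\ge1$ and every $\alpha>0$**,

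$$\boxed{P_{\rm ea}^{(N)}\le e^{\pi^2/8N}\,P_{\rm H}(\alpha^2)},\qquad P_{\rm ea}^{(N)}\le P_{\rm H}\Big(\frac{2N\alpha^2}{2N+1}\Big). \tag{8}$$

The ratio to the Helstrom bound is below $1.51$ for $N=3$ and below $1.14$ for $N=10$, at all energies. Three on-off detectors thus improve on the high-energy ratio of the HFFRE with any number of copies and any resolution.

In fact two detectors suffice for this purpose. Take a first slice of amplitude $0.4$ with $\beta=0.75$, and apply a nulling displacement to the rest of the signal. Equation (5) and $P_{\rm H}\ge e^{-4\alpha^2}/4$ give, for $\alpha^2>0.16$,

$$P/P_{\rm H}\le2e^{0.64}\,(1-e^{-0.1225}+e^{-1.3225})<1.45 .$$

## V. Ultimate performance of passive receivers

In each round, a *passive $N$-round receiver* mixes the undetected modes with coherent ancillas in an arbitrary passive network. It then counts photons on any finite number of outputs. All settings may depend on the outcomes of earlier rounds, and the resolution and the local-oscillator intensities are unrestricted. This class contains the EAFFRE, the HFFRE with $N-1$ copies, and the numerically optimized $N$-stage receivers of Refs. [6,9].

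Let $\mathcal R_N(\alpha)$ be the infimum of $P/P_{\rm H}$ over the class. In Appendix B we prove that, for every $S>0$,

$$\liminf_{N\to\infty}\,N\inf_{4\alpha^2\ge S}\big[\mathcal R_N(\alpha)-1\big]\ \ge\ K(S)=\frac23\Big[\frac\pi3-\arcsin\Big(\frac{\sqrt3}{2}e^{-S/2}\Big)\Big]^2. \tag{9}$$

Since $K(S)>0$, the order $1/N$ in Eq. (8) is optimal at every energy. The mechanism is the following. A photon detected within a round reverses the more likely hypothesis, and the displacement then has the wrong sign until the round ends.

At high energy the constant $K(\infty)=2\pi^2/27$ is attained. In Appendix C we construct a receiver that achieves it with one displacement and one PNR(2) detector per round. Together with Eq. (9), this gives

$$\boxed{\mathcal R_N(\infty)=1+\frac{2\pi^2}{27N}+o\Big(\frac1N\Big)}, \tag{10}$$

where $\mathcal R_N(\infty)$ stands for either the upper or the lower limit as $\alpha\to\infty$. To this order, nothing is gained from homodyne-like stages, further detectors in a round, or resolution beyond two photons.

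## VI. Feed-forward receiver with squeezing

The passive limit originates from two-photon events, and their effect can be cancelled by interference. We insert a squeezer between the displacement and the on-off detector, so that the outcome "off" projects on the squeezed vacuum

$$|\Phi\rangle=(1-m^2)^{1/4}\,e^{-m\hat a^{\dagger2}/2}|0\rangle,\qquad m=\sqrt{AB}. \tag{11}$$

Appendix D shows that there is an absolute constant $c>0$ with the following property. If $0<\Delta\le c\sin\theta\cos\theta$, such a stage can advance the angle from $\theta$ to $\theta+\Delta$ with

$$\Lambda\lesssim\frac{\Delta^3}{\sin\theta\cos\theta}. \tag{12}$$

Here and below, $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only.

Now take $\theta_j=\vartheta\sin^2(\pi j/2N)$ and put $\mu_j=\min(j,N+1-j)$. Step $j$ satisfies

$$\Delta_j\lesssim\frac{\vartheta\mu_j}{N^2},\qquad \sin\theta_{j-1}\cos\theta_{j-1}\gtrsim\frac{\vartheta(\mu_j-1)^2}{N^2}.$$

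Equation (12) therefore applies whenever $\mu_j$ exceeds an absolute constant, and it gives $\Lambda_j\lesssim\vartheta^2\mu_j/N^4$. For the remaining boundedly many steps we omit the squeezer, and Eq. (7) gives $\Lambda_j\lesssim\vartheta^2/N^4$.

The total waste is thus $\lesssim\vartheta^2/N^2$. By Eq. (4), there is an absolute constant $C$ such that, for all $N$ and $\alpha$,

$$\boxed{P_{\rm sq}^{(N)}\le e^{C/N^2}\,P_{\rm H}(\alpha^2)}. \tag{13}$$

Comparing with Eq. (9), for each $S>0$ and all sufficiently large $N$ this receiver beats every passive $N$-round receiver at all energies $4\alpha^2\ge S$.

## VII. Analysis of detection inefficiencies

We use the detector model of Ref. [7]. The mean counts of a displacement stage become $\eta(s/4+\beta^2\mp\xi\beta\sqrt s)+\nu$.

### A. Quantum efficiency $\eta$

For $\nu=0$ and $\xi=1$, a passive receiver with efficiency $\eta$ is equivalent to an ideal one acting on the energy $\eta\alpha^2$, with rescaled local oscillators. Equations (8)–(10) therefore hold with $\alpha^2\to\eta\alpha^2$.

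The Williams–Pólya inequality [13] states that ${\rm erf}^2(t)<1-e^{-4t^2/\pi}$ for $t>0$. It gives $P_{\rm SQL}>P_{\rm H}(2\alpha^2/\pi)$. By the second bound in Eq. (8), the EAFFRE beats the ideal SQL **at every energy** whenever

$$\eta\ge\frac2\pi\Big(1+\frac1{2N}\Big). \tag{14}$$

Two stages suffice for $\eta=0.8$, and six for $\eta=0.7$. The constant $2/\pi$ cannot be lowered for passive receivers. Indeed, as $\alpha\to0$ we have $P_{\rm H}(\eta\alpha^2)\simeq\frac12-\sqrt\eta\,\alpha$ and $P_{\rm SQL}\simeq\frac12-\sqrt{2/\pi}\,\alpha$.

### B. Dark counts $\nu$

Let $\varpi=\sum_{n\ge M}e^{-\nu}\nu^n/n!$ be the probability that dark counts alone saturate a PNR($M$) detector. The high-energy error floor of the DFFRE and the HFFRE is at least $\varpi/2$ for every $N$ [7].

For $\xi=1$, the optimal floor with $N$ detectors, each used once, is exactly $\varpi^N/2$. On the one hand, all the detectors saturate with probability at least $\varpi^N$ under both hypotheses, so $P\ge\varpi^N/2$. On the other hand, we may null $|\alpha_0\rangle$ in $N$ equal slices and decide "1" only if every detector saturates. This rule gives $P\to\varpi^N/2$ as $\alpha\to\infty$.

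### C. Visibility reduction $\xi$

When all three imperfections are present we obtain a stability bound only. Use the EAFFRE designed for the energy $\eta\alpha^2$. The click probabilities of stage $j$ differ from the designed ones by at most $\nu+(1-\xi)z_j/2$.

Equation (A1) below gives $q'/p'\le(q/p)e^{-z}$. Hence $\sum_jz_j\le-\ln P_{\rm H}(\eta\alpha^2)\le4\eta\alpha^2+\ln4$. Summing the deviations over the stages,

$$P\le e^{\pi^2/8N}P_{\rm H}(\eta\alpha^2)+N\nu+(1-\xi)(2\eta\alpha^2+\ln2). \tag{15}$$

We do not claim that the EAFFRE outperforms the threshold strategies of Ref. [7] when the last two terms dominate.

## VIII. Conclusions

The high-energy gap of the DFFRE and the HFFRE, which does not shrink with the number of copies, is a consequence of equal splitting. Advancing the angle $\theta$ in equal steps brings the error probability within a factor $e^{\pi^2/8N}$ of the Helstrom bound at all energies, with on-off detectors alone.

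For passive optics the order $1/N$ is optimal, and the exact high-energy constant is $2\pi^2/27$. Weak squeezing improves the order to $1/N^2$. It remains open whether general Gaussian operations allow faster convergence, and which finite-stage receiver is optimal at reduced visibility.

## Appendix A: Derivation of the waste of an on-off stage

Write $a=\sqrt A$, $b=\sqrt B$, $r=b-a=\sqrt s$ and $m=ab$, so that $k=a/b$ and $z=B-A$. Let $\varphi(t)=(e^t-1)/t$, with $\varphi_A=\varphi(A)$ and $\varphi_B=\varphi(B)$. Define

$$F=1+m\varphi_A,\qquad H=1+m\varphi_B\ge F,\qquad T=be^A+ae^B.$$

Equations (5) and (6) give

$$p=\frac{be^A}{T},\qquad q=\frac{ae^B}{T},\qquad q'=\frac{aF}{T},\qquad p'=\frac{bH}{T}. \tag{A1}$$

The condition $p\ge q$ reads $k\le e^{-z}$, or equivalently $m(b\varphi_B-a\varphi_A)\le r$. Since $b\varphi_B-a\varphi_A\ge r\varphi_B$, it implies $m\varphi_B\le1$.

Fix $p$ and $q$, and increase $z$. Then $s=z(1-k)/(1+k)$ increases from $0$ to $\infty$, and

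$$dq'=2pae^{-A}da-2qbe^{-B}db=-(2m/T)\,dr .$$

Thus $q'$ decreases strictly, from $q$ at $z\to0$ to $0$ at $z\to\infty$. Each $\theta'\in(\theta,\pi/2)$ is reached exactly once, and $\Lambda\to0$ as $\theta'\to\theta$.

From $\cos\theta'=2\sqrt{mFH}/T$ and $\sin\theta'=(bH-aF)/T$ we find

$$\frac{d\Lambda}{d\theta'}=r\sqrt{\frac{FH}{m}}-2\tan\theta'=\sqrt m\,\frac{b\varphi_AH-a\varphi_BF}{\sqrt{FH}}. \tag{A2}$$

Concavity of the sine gives

$$\theta'-\theta\ge\frac{2(q-q')}{\cos\theta}=\sqrt m\,(b\varphi_B-a\varphi_A)\,e^{-(A+B)/2}. \tag{A3}$$

Equation (7) follows by integration once we show that the right side of (A2) is at most that of (A3).

To this end, introduce

$$g(t)=\frac{e^t}{\varphi(t)}=t+\frac1{\varphi(t)},\qquad \chi=\frac{g_B}{g_A},\qquad \zeta=\chi e^{-z/2}\sqrt{H/F}.$$

The function $g(t)=e^{t/2}(t/2)/\sinh(t/2)$ is log-concave, with $g(0)=1$. Hence $\chi\le g(z)\le e^{z/2}$.

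Multiply both right sides by $e^{(A+B)/2}/(\sqrt m\,\varphi_A\varphi_B)$. They become $bg_A\zeta-ag_B/\zeta$ and $bg_A-ag_B+mr$, respectively. We must therefore prove

$$(\zeta-1)\,(bg_A+ag_B/\zeta)\le mr. \tag{A4}$$

This is immediate if $\zeta\le1$, so let $\zeta>1$. We have $ag_B\le bg_A$, because $k\chi\le1$. Also $F\ge1+A\varphi_A=g_A\varphi_A$. The left side of (A4) is then at most

$$bg_A(\zeta^2-1)\le bF(\zeta^2-1)/\varphi_A .$$

Since $\varphi_A=\varphi_B\chi e^{-z}$, we have $F\zeta^2=\chi^2e^{-z}+m\varphi_A\chi$. It thus suffices to prove

$$\chi^2e^{-z}+m\varphi_A(\chi-2+k)\le1. \tag{A5}$$

If $\chi-2+k\le0$, this follows from $\chi\le e^{z/2}$. Otherwise we use $m\varphi_A=m\varphi_B\chi e^{-z}\le\chi e^{-z}$, together with $\chi\le g(z)$ and $k\le e^{-z}$. These bound the left side of (A5) by

$$\frac{2g(z)-2+e^{-z}}{\varphi(z)} .$$

Now $g(z)\le1+z/2+z^2/12$ and $\varphi(z)\ge1+z/2+z^2/6+z^3/24$. The fraction is therefore at most $1$ if

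$$e^{-z}\le1-z/2+z^3/24 .$$

For $z\le3/2$, convexity and $e^{-3/2}<1/4$ give $e^{-z}\le1-z/2$. For $z\ge3/2$, the right side is at least $1/3>e^{-z}$. This proves Eq. (7).

## Appendix B: Derivation of the lower bound for passive receivers

### 1. Reduction to a martingale

Label the hypotheses $\pm$. Given the hypothesis and the past outcomes, all modes are coherent, with amplitudes $\beta_i\pm\gamma_i$. Passive optics conserves $\sum_i|\gamma_i|^2$. A round therefore yields independent Poisson counts with means $\lambda_i^\pm=|\beta_i\pm\gamma_i|^2$.

Put $s_i=(\sqrt{\lambda_i^+}-\sqrt{\lambda_i^-})^2\le4|\gamma_i|^2$, and call $s=\sum_is_i$ the length of the round. The lengths sum to at most $4\alpha^2$. We may assume equality, because supplying an extra count in the last round can only help. Dropping the detectors with $s_i=0$, we write

$$\lambda_i^\pm=s_i\frac{(1\mp y_i)^2}{4y_i^2},\qquad 0<|y_i|\le1 .$$

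Replace the counts by Poisson processes of rates $\lambda_i^\pm/s$, observed for a fictitious time $s$. The totals are sufficient statistics, so the posterior at the end of each round is unchanged. Concatenating the rounds gives a time $\sigma\in[0,4\alpha^2]$. This is a Bayesian description of the kind used for the Dolinar receiver [14].

Let $x_\sigma$ be the posterior probability of $+$ minus that of $-$, and define

$$u_\sigma=\sqrt{1-x_\sigma^2},\qquad Y_\sigma=e^{\sigma/2}u_\sigma .$$

The process $x_\sigma$ is a martingale. So is $Y_\sigma$, with $Y_0=1$, because the Bhattacharyya coefficient of the two Poisson laws over a time $t$ is $e^{-t/2}$.

Detector $i$ fires at the rate $(s_i/s)(1-2xy_i+y_i^2)/(4y_i^2)$. Each count multiplies $Y$ by $(1-y_i^2)/(1-2xy_i+y_i^2)$. Summing rate times squared jump, within a round we get

$$\frac{d}{d\sigma}\mathbb E\,Y_\sigma^2=\mathbb E\Big[Y_\sigma^2\sum_i\frac{s_i}{s}\psi(x_\sigma,y_i)\Big],\qquad \psi(x,y)=\frac{(x-y)^2}{(x-y)^2+1-x^2}. \tag{B1}$$

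The smallest error probability for the final record is $\mathbb E\,G(u_{4\alpha^2}^2)$. The function $G$ is convex with $G(0)=0$, and $\mathbb EY_\sigma^2\ge1$ is nondecreasing. Hence, for $S\le4\alpha^2$,

$$P\ge G\big(e^{-4\alpha^2}\,\mathbb EY_{4\alpha^2}^2\big)\ge P_{\rm H}\,\mathbb EY_S^2. \tag{B2}$$

### 2. A single round

Fix a compact interval $I\subset(0,1)$ and $\epsilon>0$. In this subsection time is measured from the start of a round, and expectations are conditioned on its past. Let $L(t)=\mathbb EY_t^2/Y_0^2-1$.

We claim that there is $s_*>0$, independent of the settings, such that $|x_0|\in I$ and $t\le\min(s,s_*)$ imply

$$L(t)\ge(1-\epsilon)f(x_0)\,t^2,\qquad f(x)=\frac{1-x^2}{2(1+3x^2)}. \tag{B3}$$

By symmetry take $x_0>0$. Since $f\le1/2$, we may assume $L(t)\le t^2$. For $\sigma\le t$, the variable $u_\sigma$ then has mean $\bar u=u_0e^{-\sigma/2}$ and variance at most $t^2$.

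On $[0,1]$, the function $\sqrt{1-u^2}$ differs from its tangent at $\bar u$ by $O((u-\bar u)^2)$. Therefore

$$\mathbb E|x_\sigma|=x_0+\frac{\sigma u_0^2}{2x_0}+O(t^2).$$

Subtracting $\mathbb Ex_\sigma=x_0$ gives $\mathbb E[\,|x_\sigma|\,;x_\sigma<0]=\sigma u_0^2/(4x_0)+O(t^2)$.

Fix a small $\delta>0$. By Chebyshev's inequality, $\big||x_\sigma|-x_0\big|\le\delta$ except with probability $O(t^2)$. It follows that

$$\Pr(|x_\sigma+x_0|\le\delta)\ge\frac{\sigma u_0^2}{4x_0(x_0+\delta)}-O(t^2),\qquad \Pr(|x_\sigma-x_0|\le\delta)=1-O(t).$$

The implied constants depend only on $I$ and $\delta$. For each detector there are two cases.

- If $|y_i-x_0|\ge2\delta$, the second event makes $\mathbb E[u_\sigma^2\psi]$ larger than a positive constant, which exceeds any $O(t)$ quantity for small $t$.
- If $|y_i-x_0|<2\delta$, then on the first event $u_\sigma^2\psi\ge(1-C_1\delta)\,4u_0^2x_0^2/(1+3x_0^2)$.

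In both cases, for small $t$,

$$\mathbb E[u_\sigma^2\psi(x_\sigma,y_i)]\ge(1-C_2\delta)\frac{\sigma u_0^4}{1+3x_0^2}-O(t^2),$$

where $C_1$ and $C_2$ depend only on $I$. Equation (B1) gives $L'(\sigma)\ge2(1-C_2\delta)f(x_0)\sigma-O(t^2)$. Integrating, and choosing first $\delta$ and then $s_*$ small, proves (B3).

### 3. Sum over the rounds

We may assume $\mathbb EY_S^2-1\le1/N$, since $K(S)<1$. Fix $\sigma_0\in(0,S)$ and cut the rounds at $\sigma_0$ and $S$. This divides $[\sigma_0,S]$ into at most $N$ pieces with constant settings, starting at times $\sigma_j$ and having lengths $t_j$.

Let $\ell_j\ge0$ be the expected increase of $Y^2$ over piece $j$, given its past. Then $\mathbb EY_S^2-1\ge\mathbb E\sum_j\ell_j$.

By Doob's inequality, the event $\Omega=\{\sup_{\sigma\le S}|Y_\sigma-1|\le\epsilon'\}$ has probability at least $1-1/(N\epsilon'^2)$. For $\epsilon'$ small enough, on $\Omega$ every piece starts with $|x|$ in a fixed compact $I\subset(0,1)$ and with

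$$Y^2f(x)\ge(1-\epsilon)\bar f(\sigma_j),\qquad \bar f(\sigma)=f\big(\sqrt{1-e^{-\sigma}}\big)=\frac1{8e^\sigma-6}.$$

If some $t_j>s_*$ on $\Omega$, then (B3) and the monotonicity of $L$ bound $\ell_j$ below by a positive constant independent of $N$. Otherwise (B3), the Cauchy–Schwarz inequality and the monotonicity of $\bar f$ give

$$\sum_j\ell_j\ge(1-\epsilon)^2\sum_j\bar f(\sigma_j)t_j^2\ge\frac{(1-\epsilon)^2}{N}\Big(\int_{\sigma_0}^S\sqrt{\bar f}\,d\sigma\Big)^2 .$$

For large $N$ the last bound thus holds on all of $\Omega$. No constant depends on the receiver or on $\alpha$.

We now use (B2), let $N\to\infty$, and then let $\epsilon,\sigma_0\to0$. The substitution $v=\frac{\sqrt3}{2}e^{-\sigma/2}$ gives $\big(\int_0^S\sqrt{\bar f}\,d\sigma\big)^2=K(S)$, which proves Eq. (9).

## Appendix C: Derivation of the optimal high-energy ratio

Consider a stage with the settings (6) and a PNR(2) detector. Write $x=\sin\theta$ and $u=\cos\theta$. By (A1), outcome 0 gives odds $b/a$ in favor of the guess, and outcome 1 gives the same odds against it. If we flip the guess on outcome 1, both outcomes lead to the same angle.

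For $x$ in a compact subset of $(0,1)$ and $s\to0$, Eq. (6) gives $A=sq^2/x^2+O(s^2)$ and $B=sp^2/x^2+O(s^2)$. The outcome "two or more" then has probability $w$ and posterior parameter $u_2$ given by

$$w=\frac{(1-x^2)(1+3x^2)}{32x^4}s^2+O(s^3),\qquad \frac{u_2}{u}=\frac{1-x^2}{1+3x^2}+O(s).$$

With unlimited resolution, the new value $u'$ has mean $e^{-s/2}u$. Merging the outcomes $n\ge2$ changes this mean by $O(s^3)$. Hence outcomes 0 and 1 give $u'=e^{-s/2}u+O(s^2)$, and

$$e^s\,\mathbb Eu'^2/u^2=1+w(1-u_2/u)^2+O(s^3)=1+f(x)s^2+O(s^3). \tag{C1}$$

Fix $\delta\in(0,1/2)$ and put $n=\lceil\delta N\rceil$. The receiver consists of three blocks.

1. Use $n$ equal-angle on-off stages to go from $\theta=0$ to $\theta=\delta$. Their waste is $\Lambda_1\le\delta^2/(2n)$.
2. Use up to $N-2n$ PNR(2) stages. Their values $s_j$ divide the interval $[-2\ln\cos\delta,\,-2\ln\sin\delta]$ into parts with equal $\int\sqrt{\bar f}\,d\sigma$. Leave this block at the first outcome "two or more".
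3. Starting from the current angle $\theta$, use $n$ equal-angle on-off stages on the remaining energy $s_{\rm rem}/4$. Their final angle $\vartheta$ solves $s_{\rm rem}=2\ln(\cos\theta/\cos\vartheta)+(\vartheta-\theta)^2/(2n)$, which is attainable by Eq. (7).

As $\alpha\to\infty$, the error probability of the third block satisfies

$$4e^{s_{\rm rem}}P\to u^2\exp\big[(\pi/2-\theta)^2/2n\big].$$

In the second block let $\sigma$ be the position in the interval, and put $Y=e^{\sigma/2}u$. Initially $Y=1$, and $s_j=O(1/N)$. As long as only outcomes 0 and 1 occur, $Y=1+O(1/N)$. Such records leave the block with $\pi/2-\theta=\delta+O(1/N)$.

By (C1), on leaving the block we have

$$\mathbb EY^2=1+\sum_j\bar f(\sigma_j)s_j^2+O(N^{-2})\le1+\frac{K(\infty)}{N-2n}+O(N^{-2}).$$

The records containing "two or more" contribute only $O(1/N)$ to $\mathbb EY^2$. Their third-block factor is at most $e^{\pi^2/8n}$, so it costs $O(N^{-2})$. Since $4e^{4\alpha^2}P_{\rm H}\to1$,

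$$\lim_{\alpha\to\infty}\frac{P}{P_{\rm H}}=e^{\Lambda_1}\,\mathbb E\Big[Y^2e^{(\pi/2-\theta)^2/2n}\Big]\le1+\frac{K(\infty)}{N-2n}+\frac{\delta^2}{n}+O(N^{-2}).$$

Letting $N\to\infty$ and then $\delta\to0$ gives the upper bound in Eq. (10).

## Appendix D: Derivation of the waste of a stage with squeezing

Choose a target angle $\theta_*\in[\theta+\Delta,\theta+2\Delta]$, with probabilities $p_*$ and $q_*$. Define

$$U=\ln(p_*/p),\qquad V=\ln(q/q_*),\qquad s=V-U=2\ln\frac{\cos\theta}{\cos\theta_*}.$$

For $c$ small, $\sin$ and $\cos$ vary by bounded factors on $[\theta,\theta_*]$. Hence $U\asymp\Delta\cos\theta$, $V\asymp\Delta/\cos\theta$ and $s\asymp\Delta\tan\theta$.

We displace the slice to the amplitude $a=\sqrt A$ if the guess is right, and $b=\sqrt B=a+\sqrt s$ if it is wrong. We fix $a>0$ by

$$(1+ab)(B-A)=U+V. \tag{D1}$$

The left side increases with $a$ from $s<U+V$ to infinity. The solution is therefore unique and continuous in $\theta_*$. It satisfies $a\le U/\sqrt s$ and $b\le V/\sqrt s$. Consequently $m\le B\lesssim c$, so we may assume $B\le1/2$, and

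$$AB^2\le\frac{U^2V^4}{s^3}\lesssim\frac{\Delta^3\cos\theta}{\sin^3\theta}. \tag{D2}$$

The overlap of the state (11) with a coherent state of real amplitude $t$ is $\Phi_t=(1-m^2)^{1/4}e^{-(1+m)t^2/2}$. Equation (D1) thus says that $\Phi_b^2/\Phi_a^2=q_*p/(p_*q)$.

Let $\Pi$ project on the span of $|a\rangle$ and $|b\rangle$. Then

$$\|\Pi\Phi\|^2=\frac{\Phi_a^2+\Phi_b^2-2e^{-s/2}\Phi_a\Phi_b}{1-e^{-s}},\qquad e^{-s}=\frac{p_*q_*}{pq}.$$

Substitution gives $p\Phi_a^2-q\Phi_b^2=(p-q_*)\|\Pi\Phi\|^2$. The new error probability is therefore

$$q'=p(1-\Phi_a^2)+q\Phi_b^2=q_*+(p-q_*)\big(1-\|\Pi\Phi\|^2\big), \tag{D3}$$

where $p-q_*=(\sin\theta+\sin\theta_*)/2\lesssim\sin\theta$.

To bound the last factor, consider the following vector in the range of $\Pi$:

$$|v\rangle=\frac{be^{a\hat a^\dagger}-ae^{b\hat a^\dagger}}{b-a}|0\rangle=|0\rangle-m\sum_{n\ge2}\frac{b^{n-1}-a^{n-1}}{b-a}\frac{|n\rangle}{\sqrt{n!}} .$$

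It agrees with $e^{-m\hat a^{\dagger2}/2}|0\rangle$ on $|0\rangle$, $|1\rangle$ and $|2\rangle$. The remaining components of $|v\rangle$ have squared norm at most $m^2\sum_{n\ge3}(n-1)^2B^{n-2}/n!\lesssim m^2B$. Those of $e^{-m\hat a^{\dagger2}/2}|0\rangle$ have squared norm $\lesssim m^4\le m^2B$.

The latter vector has norm at least one, so $1-\|\Pi\Phi\|^2\lesssim m^2B=AB^2$. Equations (D2) and (D3) now give

$$0\le q'-q_*\lesssim\frac{\Delta^3\cos\theta}{\sin^2\theta},\qquad 0\le\theta_*-\theta'\lesssim\frac{\Delta^3}{\sin^2\theta}.$$

For $c$ small, $\theta_*-\theta'\le\Delta$. By continuity, some $\theta_*\in[\theta+\Delta,\theta+2\Delta]$ then yields exactly $\theta'=\theta+\Delta$. For that choice

$$\Lambda=2\ln\frac{\cos\theta'}{\cos\theta_*}\le2(\theta_*-\theta')\tan\theta_*\lesssim\frac{\Delta^3}{\sin\theta\cos\theta},$$

which is Eq. (12).
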